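\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\On}{\mathrm{On}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\atanh}{\operatorname{atanh}}
\newcommand{\HT}{H_{\mathrm{TAP}}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the TAP upper bound]{A short proof of the TAP upper
bound for mean field spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belius's theorem that the free energy of a mixed
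$p$-spin model is at most the maximum of its Thouless-Anderson-Palmer (TAP)
energy, up to a small error. It covers Ising, spherical and arbitrary
reference measures, with a Lipschitz external field of low rank. The proof
compares the energy of several replicas with the energy of their average. The
variance of the difference gives the Onsager term, and one application of
Markov's inequality gives the bound. No iteration, Gaussian conditioning or
derivative of the Hamiltonian is needed. The rank of the field may be a small
multiple of $N$.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the TAP upper bounds of Belius \cite{Bel}.
The general bound is obtained from a variance computation, an elementary lemma
about probability measures on a ball, and Markov's inequality.

We keep the notation of \cite{Bel}. Equip $\mathbb R^N$ with the inner product
$\ip ab=\frac1N\sum_i a_ib_i$ and its norm $\|\cdot\|$, and write $B_N$ and
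$S_{N-1}$ for the closed unit ball and the unit sphere. The Hamiltonian $H_N$
is the centered Gaussian process on $B_N$ with
\[
 \mathbb E[H_N(\sigma)H_N(\sigma')]=N\xi(\ip{\sigma}{\sigma'}),
 \qquad \xi(z)=\sum_{p\ge0}a_pz^p,\quad a_p\ge0,\quad \xi''(1)<\infty .
\]
Since $\|m^{\otimes p}-\tilde m^{\otimes p}\|\le p\|m-\tilde m\|$ on $B_N$,
\begin{equation}\label{eq:incr}
 \mathbb E\big[(H_N(m)-H_N(\tilde m))^2\big]\le N\Lambda^2\|m-\tilde m\|^2,
 \qquad \Lambda^2=\xi'(1)+\xi''(1).
\end{equation}
By Kolmogorov's criterion we may therefore take $H_N$ to be continuous on $B_N$.

Call $f_N:B_N\to\mathbb R$ a \emph{$(K,L)$-field} if it is $LN$-Lipschitz and
$f_N(\sigma)=f_N(P^U\sigma)$, where $P^U$ is the orthogonal projection onto a
subspace $U$ of dimension $K\ge1$. For $\beta\ge0$ and a probability measure
$E$ on $S_{N-1}$, put
\[
 H_N^f=H_N+f_N,\qquad Z_N=E\big[\exp(\beta H_N^f(\sigma))\big].
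\]
The \emph{Onsager term} is $\On(q)=\xi(1)-\xi(q)-(1-q)\xi'(q)$. An entropy
function $I$ determines a \emph{TAP energy}
\begin{equation}\label{eq:TAP}
 \beta H_N^f(m)+I(m)+N\frac{\beta^2}{2}\On(\|m\|^2).
\end{equation}
We denote \eqref{eq:TAP} by $\HT^{\rm Ising}(m)$ when $I$ is
\[
 I_{\rm Ising}(m)=-\sum_{i=1}^NJ(m_i),\qquad
 J(z)=\frac{1+z}2\log(1+z)+\frac{1-z}2\log(1-z),
\]
and by $\HT^{\rm sph}(m)$ when $I$ is $I_{\rm sph}(m)=\frac N2\log(1-\|m\|^2)$.

\begin{thm}[Ising spins]\label{thm:ising}
Given $\delta,L>0$ there is $c_1=c_1(\delta,L)>0$ with the following property.
If $E$ is uniform on $\{-1,1\}^N$, $\beta\le L$, $\xi''(1)\le L^2$, and $f_N$
is a $(K,L)$-field with $K\le c_1N$, then
\[
 \mathbb P\Big(\log Z_N\le\sup_{m\in(-1,1)^N}\HT^{\rm Ising}(m)+\delta N\Big)
 \ge1-c_1^{-1}e^{-c_1N}.
\]
\end{thm}

\begin{thm}[Spherical spins]\label{thm:sph}
Given $\delta,L>0$ there is $c_2=c_2(\delta,L)>0$ with the following property.
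If $E$ is uniform on $S_{N-1}$, $\beta\le L$, $a_1\le L^2$, $\xi''(1)\le L^2$,
and $f_N$ is a $(K,L)$-field with $K\le c_2N$, then
\[
 \mathbb P\Big(\log Z_N\le\sup_{m\in B_N}\HT^{\rm sph}(m)+\delta N\Big)
 \ge1-c_2^{-1}e^{-c_2N}.
\]
\end{thm}

Both are consequences of the main theorem, in which $E$ is arbitrary. Let
\[
 I_{E,\delta}(m)=\inf_{\|\lambda\|=1}
 \log E\big[\{\sigma:\ip{\lambda}{\sigma-m}\ge-\delta\}\big],
\]
let $\HT^{E,\delta}$ be \eqref{eq:TAP} with $I=I_{E,\delta}$, and let
$\mathcal C_E\subset B_N$ be the convex hull of the support of $E$.

\begin{thm}[General reference measure]\label{thm:gen}
Let $\delta\in(0,1)$, $\beta\ge0$, $L>0$ and $1\le K\le N$, and set
\begin{equation}\label{eq:kappa}
 M=1000\max\big(\delta^{-1},(\beta L/\delta)^2\big),\qquad
 \kappa=2(3M)^KM^{5M^2}.
\end{equation}
If $E$ is any probability measure on $S_{N-1}$, $\xi''(1)\le L^2$, and $f_N$
is a $(K,L)$-field, then
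\begin{equation}\label{eq:gen}
 \mathbb P\Big(\log Z_N\le\sup_{m\in\mathcal C_E}\HT^{E,\delta}(m)+\delta N\Big)
 \ge1-\kappa e^{-\delta N/2}.
\end{equation}
Here $\kappa\le\bar\kappa^{\bar\kappa}$ for
$\bar\kappa=c\max(K,\delta^{-2},(\beta L/\delta)^4)$, with $c$ universal.
\end{thm}

\begin{rem}[Comparison with Theorems 1.1--1.3 of \cite{Bel}]\label{rem:comp}
We allow $K\le cN$ in place of $K\le cN/\log N$, the supremum in
\eqref{eq:gen} is over $\mathcal C_E$ in place of $B_N$, and the power of
$\beta L/\delta$ in $\bar\kappa$ is $4$ in place of $8$. The factors of $N$ in
\eqref{eq:TAP} and \eqref{eq:gen} are the ones used in the proofs of
\cite{Bel}. There are three further differences.
\begin{enumerate}
\item[a)] The hypothesis printed in \cite{Bel} is $\xi'''(1)\le L^2$. The
proofs there combine it with $\xi'(1)\le\xi''(1)\le\xi'''(1)$, which can fail
if $a_1$ or $a_2$ is positive. So they use bounds on all three derivatives,
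which is more than we assume. Our theorems also hold with $\xi'''(1)$ in place
of $\xi''(1)$, that is with no bound on $a_2$. This supplement is
Proposition~\ref{prop:a2}.
\item[b)] The bound on $a_1$ in Theorem \ref{thm:sph} is not printed in
\cite{Bel}, but the statement is false without it (Remark \ref{rem:a1}).
\item[c)] The entry $\delta^{-2}$ of $\bar\kappa$ is not printed in
\cite{Bel}. The proof there needs it, for its condition $\eta\le\delta/6$, and
the statement is false if it is omitted (Remark \ref{rem:delta}).
\end{enumerate}
\end{rem}

\subsection{Related work and origin of the ideas}

The TAP energy goes back to \cite{TAP}. Variational formulas for the free
energy in terms of it were proved by Chen and Panchenko \cite{CP} for Ising
spins, and by Belius and Kistler \cite{BK} for the spherical $2$-spin model.
The theorems above and the entropy $I_{E,\delta}$ are due to Belius
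\cite{Bel}. His proof builds a random tree of magnetizations from successive
gradients of $H_N$, and from it a cover of the sphere. It then finds the
conditional law of the recentered Hamiltonian at each vertex by induction, and
passes from thick to thin slices by uniform gradient estimates. This cover is
used again in \cite{BBF}. We know of no other proof for general $E$.

The use of many replicas that are nearly orthogonal around a magnetization is
due to Subag \cite{Sub}, and was developed for Ising spins by Chen, Panchenko
and Subag \cite{CPS}. We also take from these works the idea that many
replicas suppress the linear part of the Hamiltonian and make estimates
uniform over all magnetizations.

The closest argument to ours is that of Pei \cite{Pei}. It uses Ramsey's
theorem to find, for every realization of the disorder, a band around a
barycenter of replicas whose Gibbs mass is bounded below independently of $N$.
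Proposition \ref{prop:mass} is a statement of this kind. Pei then applies the
band theorem of \cite{CPS}, which identifies the free energy of a band with a
Parisi-type variational problem. For Ising spins without external field this
shows that $\log Z_N$ is close to the maximum of the generalized TAP energy,
which is a sharper conclusion than ours. In our proof the place of the band
theorem is taken by the elementary Lemma \ref{lem:var}.

Instead of Ramsey's theorem we multiply the Gibbs measure by a Gaussian
weight. That such weights produce small covariance is the principle of Eldan's
stochastic localization \cite{Eld,EM}, where the center of the weight is
random. We choose the center by maximization. Related reweightings appear in
\cite{BKS} and, with a center chosen by maximization, in \cite{GWX}. The
entropy estimates in Sections \ref{sec:ising}--\ref{sec:sph} are standard and
follow the plan of \cite{Bel}.

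\subsection{Overview}

Section \ref{sec:sketch} explains the idea. Section \ref{sec:var} computes the
variance, Section \ref{sec:sets} constructs the sets of replicas, and Section
\ref{sec:gen} proves Theorem \ref{thm:gen}. Sections \ref{sec:ising} and
\ref{sec:sph} deduce Theorems \ref{thm:ising} and \ref{thm:sph}. The appendix
justifies Remark \ref{rem:comp} and is not used elsewhere.

We use the volume bound that the unit ball of an $n$-dimensional Euclidean
space contains a $\rho$-net with at most $(1+2/\rho)^n$ points
\cite[Corollary 4.2.13]{Ver}. The letter $c$ stands for universal constants.

\section{Sketch of proof}\label{sec:sketch}

Take $f_N=0$ and a large $k$ that does not depend on $N$. Write $Z_N^k$ as an
integral over replicas $\sigma^1,\dots,\sigma^k$, and let $m$ be their
average. Then
\[
 \sum_{i=1}^kH_N(\sigma^i)=kH_N(m)+X,
\]
where $X$ is, for each fixed tuple, a centered Gaussian variable. If the
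overlaps of distinct replicas are nearly equal, the variance of $X$ is about
$kN\On(\|m\|^2)$. A first moment bound on $e^{\beta X}$ thus produces the
Onsager term, while $H_N(m)$ is left as it is.

We may restrict to such tuples at a cost that does not depend on $N$, because
every probability measure on the sphere has a sizeable part on which all
linear functionals are concentrated. For the same reason we may assume that
all replicas lie in a half-space of measure at most $e^{I_{E,\delta}(m)}$,
which produces the entropy term. The half-space is taken from a fixed list of
$(9/\delta)^N$ candidates. The length of this list is harmless once we take
the $k$-th root.

\section{The replicated Hamiltonian and its variance}\label{sec:var}

For $k\ge2$ and $\bs=(\sigma^1,\dots,\sigma^k)\in S_{N-1}^k$ define the
following functions of $\bs$:
\begin{gather*}
 m=\frac1k\sum_{i=1}^k\sigma^i,\qquad q=\|m\|^2,\qquad
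 R_{ij}=\ip{\sigma^i}{\sigma^j},\qquad \Delta=\max_{i\ne j}|R_{ij}-q|,\\
 X=\sum_{i=1}^kH_N(\sigma^i)-kH_N(m).
\end{gather*}

\begin{lem}[Onsager term]\label{lem:var}
For every $\bs\in S_{N-1}^k$,
\[
 \Var X\le kN\big(\On(q)+5k\,\xi''(1)\Delta^2\big).
\]
\end{lem}

\begin{proof}
With $r_i=\ip{\sigma^i}{m}=\frac1k\sum_jR_{ij}$ we have
\[
 \frac1N\Var X=\sum_{i,j}\xi(R_{ij})-2k\sum_i\xi(r_i)+k^2\xi(q).
\]
Both the $R_{ij}$ and the $r_i$ have average $q$, so the right-hand side
vanishes when $\xi$ is affine. We may therefore replace $\xi$ by
$D(z)=\xi(z)-\xi(q)-\xi'(q)(z-q)$, which satisfies
\[
 D(q)=0,\qquad D(1)=\On(q),\qquad
 |D(z)|\le\tfrac12\xi''(1)(z-q)^2\quad\text{for }|z|\le1 .
\]
The terms $i=j$ of the first sum give $k\On(q)$, and the others give at most
$\frac12k^2\xi''(1)\Delta^2$. Every $r_i$ is within $\Delta$ of
$(1+(k-1)q)/k$, and hence so is their average $q$. Thus $|r_i-q|\le2\Delta$,
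and the middle term gives at most $4k^2\xi''(1)\Delta^2$.
\end{proof}

\section{Construction of the sets of replicas}\label{sec:sets}

This section does not involve the Hamiltonian. Outside the appendix, the next
lemma is needed only in $\mathbb R^N$ and with $r=1$.

\begin{lem}[Localization]\label{lem:loc}
Let $t>0$, and let $\mu$ be a probability measure on a compact subset of the
ball $\{\|\sigma\|\le r\}$ of a real Hilbert space. There is a probability
measure $\nu\le e^{tr^2/2}\mu$ whose barycenter $w$ satisfies
\begin{equation}\label{eq:tail}
 \nu\big(|\ip v{\sigma-w}|>\eps\big)\le2e^{-t\eps^2/2}
 \qquad\text{for all }\|v\|\le1,\ \eps>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $w$ maximize $F(y)=\int e^{-t\|\sigma-y\|^2/2}\mu(d\sigma)$ over the whole
space. A maximizer exists because the closed convex hull of the support is
compact, and projecting $y$ onto it does not decrease $F$. Put
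\[
 \nu(d\sigma)=F(w)^{-1}e^{-t\|\sigma-w\|^2/2}\mu(d\sigma).
\]
Since $F(w)\ge F(0)\ge e^{-tr^2/2}$, we have $\nu\le e^{tr^2/2}\mu$. For every
vector $y$,
\[
 \int e^{t\ip y{\sigma-w}}\nu(d\sigma)
 =e^{t\|y\|^2/2}\,\frac{F(w+y)}{F(w)}\le e^{t\|y\|^2/2}.
\]
Chernoff's bound with $y=\pm\eps v$ gives \eqref{eq:tail}. Finally,
$\nabla F(w)=0$ says that $w$ is the barycenter of $\nu$.
\end{proof}

Now fix the data of Theorem \ref{thm:gen}, and put $\eps=1/M$ and
$k=\lceil M/\delta\rceil$. From \eqref{eq:kappa},
\begin{equation}\label{eq:param}
 \frac{1000}{\delta^2}\le k\le\frac{2M}\delta\le M^2,\qquad
 \frac1k\le\eps\le\frac\delta{1000},\qquad
 \beta L\eps\le\frac\delta{1000},\qquad
 \beta^2L^2k\eps^2\le\frac\delta{500}.
\end{equation}
Let $\mathcal N$ be a $\delta/4$-net of $B_N$ with
$|\mathcal N|\le(9/\delta)^N$. For $x\in\mathcal N$ choose a unit vector
$\lambda_x$ that minimizes the $E$-measure of
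\[
 W_x=\{\sigma\in S_{N-1}:\ip{\lambda_x}{\sigma-x}>-\delta/2\}.
\]
The minimum is attained, since by Fatou's lemma this measure is lower
semicontinuous in $\lambda_x$. If $\|y-x\|\le\delta/2$ and $\|\lambda\|=1$,
then $\ip\lambda{\sigma-x}>-\delta/2$ implies
$\ip\lambda{\sigma-y}\ge-\delta$. Hence
\begin{equation}\label{eq:ent}
 \log E[W_x]\le I_{E,\delta}(y)\qquad\text{whenever }\|y-x\|\le\delta/2 .
\end{equation}

\begin{defn}[Replicas around $x$]\label{def:A}
For $x\in\mathcal N$ let $\mathcal A_x$ be the set of $\bs\in W_x^k$ with
\[
 \|m-x\|\le\delta/2,\qquad \Delta\le5\eps,\qquad
 \max_i\|P^U(\sigma^i-m)\|\le2\eps .
\]
\end{defn}

These sets are not random.

\begin{prop}[One of the sets is heavy]\label{prop:mass}
For every probability measure $G$ on $S_{N-1}$ there is an $x\in\mathcal N$
with $G^{\otimes k}(\mathcal A_x)\ge\kappa^{-k}$.
\end{prop}

\begin{proof}
Cover $U\cap B_N$ by at most $(3M)^K$ closed balls of radius $\eps$. For one
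of them, the event that $P^U\sigma$ lies in it has $G$-measure at least
$(3M)^{-K}$. Let $\mu$ be $G$ conditioned on this event. Lemma \ref{lem:loc}
with $t=10M^2\log M$ gives a probability measure $\nu\le\frac\kappa2G$ with
barycenter $w\in B_N$. Choose $x\in\mathcal N$ with $\|x-w\|\le\delta/4$. It
suffices to show that $\nu^{\otimes k}(\mathcal A_x)\ge\frac12$.

Let $\sigma^1,\dots,\sigma^k$ be independent with law $\nu$, and consider the
conditions
\begin{gather}
 \|m-w\|\le\delta/4,\label{eq:c1}\\
 |\ip v{\sigma^i-w}|\le\eps\quad\text{for all $i$ and all }
 v\in\{\lambda_x,w\}\cup\{\sigma^j:j\ne i\}.\label{eq:c2}
\end{gather}
The mean of $\|m-w\|^2$ is at most $1/k$, so \eqref{eq:c1} fails with
probability at most $16/(k\delta^2)\le0.016$. In each of the $k(k+1)$
inequalities of \eqref{eq:c2} the vector $v$ is independent of $\sigma^i$. By
\eqref{eq:tail}, the probability that one of them fails is at most
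$2k(k+1)M^{-5}\le4/M\le0.004$.

Suppose that \eqref{eq:c1} and \eqref{eq:c2} hold. Then $\|m-x\|\le\delta/2$.
Also $\ip{\lambda_x}{\sigma^i-x}\ge-\eps-\delta/4>-\delta/2$, so
$\sigma^i\in W_x$. For $i\ne j$,
\begin{equation}\label{eq:overlap}
 \big|R_{ij}-\|w\|^2\big|
 =\big|\ip{\sigma^j}{\sigma^i-w}+\ip w{\sigma^j-w}\big|\le2\eps .
\end{equation}
Since $q$ is the average of all $k^2$ overlaps,
$|q-\|w\|^2|\le2\eps+1/k\le3\eps$, and so $\Delta\le5\eps$. Finally, almost
surely all the $P^U\sigma^i$ lie in the chosen ball of radius $\eps$, and then
so does $P^Um$. Thus $\bs\in\mathcal A_x$.
\end{proof}

\section{Proof of the general bound}\label{sec:gen}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $Y=\beta X-\frac{\beta^2}2\Var X$, so that $\mathbb E[e^Y]=1$ for every
$\bs$. Define
\[
 \Xi=\sum_{x\in\mathcal N:\,E[W_x]>0}E[W_x]^{-k}
 \int_{\mathcal A_x}e^{Y}\,dE^{\otimes k}.
\]
Since $\mathcal A_x\subset W_x^k$, Fubini's theorem gives
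$\mathbb E[\Xi]\le|\mathcal N|\le e^{9N/\delta}$. By Markov's inequality,
\begin{equation}\label{eq:markov}
 \mathbb P\big(\Xi\le e^{10N/\delta}\big)\ge1-e^{-N}.
\end{equation}

Now fix a realization of $H_N$, and let $T=\sup_{\mathcal C_E}\HT^{E,\delta}$.
Proposition \ref{prop:mass}, applied to the Gibbs measure
$dG=Z_N^{-1}e^{\beta H_N^f}dE$, gives an $x\in\mathcal N$ with
\begin{equation}\label{eq:Zk}
 Z_N^k\le\kappa^k\int_{\mathcal A_x}
 \exp\Big(\beta\sum_{i=1}^kH_N^f(\sigma^i)\Big)dE^{\otimes k}.
\end{equation}
In particular $E[W_x]>0$. On $\mathcal A_x$ we have $\Delta\le5\eps$, so Lemma
\ref{lem:var} and \eqref{eq:param} give
\begin{equation}\label{eq:key}
 \beta X\le Y+kN\Big(\frac{\beta^2}2\On(q)+\frac\delta8\Big).
\end{equation}
On $\mathcal A_x$ we also have
$\beta|f_N(\sigma^i)-f_N(m)|\le2\beta L\eps N\le\delta N/8$. Moreover
$m\in\mathcal C_E$ for $E^{\otimes k}$-almost every $\bs$. So almost
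everywhere on $\mathcal A_x$,
\begin{align*}
 \beta\sum_{i=1}^kH_N^f(\sigma^i)
 &\le Y+k\Big(\beta H_N^f(m)+N\frac{\beta^2}2\On(q)+\frac{\delta N}4\Big)\\
 &\le Y+k\Big(T-\log E[W_x]+\frac{\delta N}4\Big),
\end{align*}
where the second step is \eqref{eq:ent} with $y=m$. Inserting this in
\eqref{eq:Zk} yields
\[
 \log Z_N\le T+\frac{\delta N}4+\log\kappa+\frac1k\log\Xi .
\]
On the event in \eqref{eq:markov} the last term is at most $\delta N/100$.
This proves \eqref{eq:gen} if $\log\kappa\le\delta N/2$, and otherwise the
right-hand side of \eqref{eq:gen} is negative. Lastly,
$\log\kappa\le7\max(K,M^2)\log(3M)$ gives the bound in terms of $\bar\kappa$.
\end{proof}

For the next two sections, note that if $\beta\le L$ and Theorem \ref{thm:gen}
is applied with $\eta$ in place of $\delta$, then $\log\kappa\le CK$ for some
$C=C(\eta,L)$. Hence
\begin{equation}\label{eq:smallK}
 \kappa e^{-\eta N/2}\le e^{-\eta N/4}\qquad\text{if }K\le\eta N/(4C).
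\end{equation}

\section{The Ising entropy and proof of the Ising bound}\label{sec:ising}

\begin{lem}\label{lem:ising}
Let $E$ be uniform on $\{-1,1\}^N$. For $\eta\in(0,1)$ and $m\in[-1,1]^N$,
\[
 I_{E,\eta}(m)\le I_{\rm Ising}(m)+N\omega(\eta),\qquad
 \omega(\eta)=J(1)-J(1-\eta)+\eta\atanh(1-\eta).
\]
\end{lem}

\begin{proof}
We may assume $m\ne0$. Let $h_i=\atanh((1-\eta)m_i)$. Taking
$\lambda=h/\|h\|$ and using Chernoff's bound,
\[
 I_{E,\eta}(m)\le\sum_{i=1}^N(\log\cosh h_i-h_im_i)+N\eta\|h\|.
\]
Here $\|h\|\le\atanh(1-\eta)$. Since $h_im_i\ge0$, the $i$-th summand is at
most $\log\cosh h_i-(1-\eta)h_im_i=-J((1-\eta)m_i)$. As $J$ is even and
convex, this is at most $-J(m_i)+J(1)-J(1-\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ising}]
Since $\omega(\eta)\to0$ as $\eta\downarrow0$, we can choose $\eta\in(0,1)$
with $\eta+\omega(\eta)\le\delta$. Apply Theorem \ref{thm:gen} with $\eta$ in
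place of $\delta$, noting that $\mathcal C_E=[-1,1]^N$. Lemma \ref{lem:ising}
and \eqref{eq:smallK} give the claim with the supremum over the closed cube.
By continuity this equals the supremum over the open cube.
\end{proof}

\section{The spherical entropy and proof of the spherical bound}\label{sec:sph}

\begin{lem}\label{lem:sph}
Let $N\ge2$ and let $E$ be uniform on $S_{N-1}$. For $\eta\in(0,1)$ and
$m\in B_N$,
\[
 I_{E,\eta}(m)\le\frac{N-1}2\log\big(1-\|m\|^2+2\eta\big).
\]
\end{lem}

\begin{proof}
If $\|m\|\le\eta$ the right-hand side is positive. Otherwise let
$r=\|m\|-\eta$ and $\lambda=m/\|m\|$. Under $E$ the variable
$\ip\lambda\sigma$ has the law of $g/\sqrt{g^2+V}$, where $g$ is standard
Gaussian and $V$ is an independent $\chi^2_{N-1}$ variable. Thus
\[
 E[\ip\lambda\sigma\ge r]
 =\mathbb P\Big(g\ge r\sqrt{\tfrac V{1-r^2}}\Big)
 \le\mathbb E\exp\Big(-\frac{r^2V}{2(1-r^2)}\Big)=(1-r^2)^{(N-1)/2},
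\]
and $1-r^2\le1-\|m\|^2+2\eta$.
\end{proof}

To exclude magnetizations near the sphere we use two classical facts about
continuous centered Gaussian processes on a compact set
\cite[Theorems 2.2.3 and 2.1.1]{AT}. By the Sudakov--Fernique inequality,
larger $L^2$ increments give a larger expected supremum. By the Borell--TIS
inequality, if all variances are at most $v$, the supremum exceeds its mean by
more than $u$ with probability at most $e^{-u^2/(2v)}$. Comparison of
\eqref{eq:incr} with the process $\Lambda\sum_ig_im_i$, for independent
standard Gaussians $g_i$, gives
$\mathbb E\sup_{B_N}(H_N-H_N(0))\le\Lambda N$. Therefore
\begin{equation}\label{eq:sup}
 \mathbb P\Big(\sup_{m\in B_N}H_N(m)\le H_N(0)+3\Lambda N\Big)\ge1-e^{-2N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sph}]
Choose $\eta\in(0,1)$ with $3\sqrt\eta\le\min(\delta,e^{-28L^2})$. By
decreasing $c_2$ we may assume that $N\ge2$ and
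$\log(1/\eta)\le4N\sqrt\eta$. We have $\Lambda^2\le a_1+2\xi''(1)\le3L^2$. So
on the event in \eqref{eq:sup},
$\beta H_N^f(m)\le\beta H_N^f(0)+7L^2N$ for all $m\in B_N$.

If $1-\|m\|^2\le\sqrt\eta$, then Lemma \ref{lem:sph} gives
$I_{E,\eta}(m)\le\frac N4\log(3\sqrt\eta)\le-7L^2N$. Since
$\On'(q)=-(1-q)\xi''(q)\le0$, it follows on that event that
$\HT^{E,\eta}(m)\le\HT^{\rm sph}(0)$.

If $1-\|m\|^2>\sqrt\eta$, then the same lemma gives
\[
 I_{E,\eta}(m)\le\frac{N-1}2\log(1-\|m\|^2)+N\sqrt\eta
 \le I_{\rm sph}(m)+2N\sqrt\eta .
\]
Hence $\sup_{B_N}\HT^{E,\eta}\le\sup_{B_N}\HT^{\rm sph}+2N\sqrt\eta$ on the
event in \eqref{eq:sup}. Since $\eta+2\sqrt\eta\le\delta$, the claim follows
from Theorem \ref{thm:gen} with $\eta$ in place of $\delta$, and
\eqref{eq:smallK}.
\end{proof}

\appendix

\section{On the hypotheses}

Here we show that no bound on $a_2$ is needed, and that the two amendments in
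Remark \ref{rem:comp} b), c) cannot be dropped.

\begin{prop}\label{prop:a2}
Theorems \ref{thm:ising}--\ref{thm:gen} remain true with $\xi'''(1)\le L^2$ in
place of $\xi''(1)\le L^2$, if \eqref{eq:kappa} is replaced by
\[
 M=c_0\big((1+\beta L)/\delta\big)^2,\qquad\kappa=2(3M)^KM^{10M^2}
\]
for a large universal $c_0$, and $\bar\kappa$ by
$c\max(K,((1+\beta L)/\delta)^4)$.
\end{prop}

For $\beta L\ge\sqrt\delta$ this $\bar\kappa$ is at most
$c\max(K,(\beta L/\delta)^8)$, the value printed in \cite{Bel}.

\begin{proof}
Let $s=\beta\sqrt{a_2}$. The inequalities \eqref{eq:param} still hold. We
first prove Theorem \ref{thm:gen}, by making two changes.

\emph{The sets.} Add to Definition \ref{def:A} the condition
\begin{equation}\label{eq:dich}
 s(1-q)\ge8\qquad\text{or}\qquad s\Delta\le(4e^{10}+9)\eps .
\end{equation}
We check that Proposition \ref{prop:mass} holds with the new $\kappa$. The
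continuous map $\phi(\sigma)=e^{-s/2}(\sqrt{s^p/p!}\,\sigma^{\otimes p})_{p\ge0}$
sends $S_{N-1}$ to unit vectors of $\bigoplus_p(\mathbb R^N)^{\otimes p}$, and
\[
 \ip{\phi(\sigma^i)}{\phi(\sigma^j)}=e^{-d_{ij}},\qquad d_{ij}=s(1-R_{ij}).
\]
Identify $\sigma$ with $(\sigma,\phi(\sigma))$, and apply Lemma \ref{lem:loc}
to $\mu$ with $r=\sqrt2$ and the same $t$. This gives $\nu\le\frac\kappa2G$
with barycenter $(w,w')$. In addition to \eqref{eq:c1} and \eqref{eq:c2},
require $|\ip v{\phi(\sigma^i)-w'}|\le\eps$ for all $i$ and all
$v\in\{w'\}\cup\{\phi(\sigma^j):j\ne i\}$. This adds at most $0.004$ to the
probability of failure. As in \eqref{eq:overlap}, the numbers $e^{-d_{ij}}$,
$i\ne j$, then lie within $4\eps$ of one another.

Suppose that $s(1-q)<8$. The $d_{ij}$, $i\ne j$, have average
$\bar d=\frac k{k-1}s(1-q)\le9$. So for large $c_0$ all $e^{-d_{ij}}$ are at
least $e^{-9}-4\eps\ge e^{-10}$, and hence
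$|d_{ij}-\bar d|\le4e^{10}\eps$ for $i\ne j$. Since
$\bar d-s(1-q)=\bar d/k\le9\eps$, we obtain \eqref{eq:dich}.

\emph{The variable $Y$.} Section \ref{sec:gen} uses only that
$\mathbb E[e^Y]=1$ and that \eqref{eq:key} holds on $\mathcal A_x$. Note that
$\xi''(1)-2a_2\le\xi'''(1)\le L^2$. For tuples with $s(1-q)<8$ keep $Y$ as it
is. On $\mathcal A_x$ they satisfy
\[
 k\beta^2\xi''(1)\Delta^2\le k(2s^2+\beta^2L^2)\Delta^2
 \le c(1+\beta L)^2k\eps^2\le2c\delta/c_0,
\]
so Lemma \ref{lem:var} gives \eqref{eq:key} if $c_0$ is large.

For the other tuples, realize $H_N$ as an independent sum $\tilde H_N+Q$,
where $\tilde H_N$ has covariance function $\xi(z)-a_2z^2$ and
$Q(y)=\sqrt{a_2/N}\sum_{i,j}g_{ij}y_iy_j$ with independent standard Gaussians
$g_{ij}$. Define $Y$ using $\tilde H_N$ alone. With probability at least
$1-e^{-2N}$ the matrix $(g_{ij})$ has operator norm at most $4\sqrt N$
\cite[Theorem II.13]{DS}. On this event every tuple with $s(1-q)\ge8$
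satisfies
\[
 \beta\Big(\sum_iQ(\sigma^i)-kQ(m)\Big)=\beta\sum_iQ(\sigma^i-m)
 \le4kNs(1-q)\le kN\frac{\beta^2}2a_2(1-q)^2 .
\]
The Onsager term of $a_2z^2$ is $a_2(1-q)^2$. Adding the last display to
\eqref{eq:key} for $\tilde H_N$ therefore gives \eqref{eq:key} for $H_N$. The
total probability of failure is at most
$e^{-N}+e^{-2N}\le\kappa e^{-\delta N/2}$. This proves Theorem \ref{thm:gen},
and Theorem \ref{thm:ising} follows as before.

For Theorem \ref{thm:sph} we have $\Lambda^2\le4a_2+3L^2$. On the event in
\eqref{eq:sup},
\[
 \log Z_N\le\beta H_N^f(0)+(6s+7L^2)N,\qquad\text{while}\qquad
 \HT^{\rm sph}(0)\ge\beta H_N^f(0)+\frac{s^2}2N .
\]
This settles the case $s^2/2\ge6s+7L^2$. Otherwise $s$ is bounded in terms of
$L$, and the original Theorem \ref{thm:sph} applies to $\beta H_N$ and
$\beta f_N$ at inverse temperature $1$, with a larger $L$.
\end{proof}

\begin{rem}[Theorem \ref{thm:sph} needs a bound on $a_1$]\label{rem:a1}
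Let $\xi(z)=a_1z$, $\beta=1$, $f_N=0$, and fix any $N\ge2$. Then $\On=0$ and
$H_N(\sigma)=Nh\ip u\sigma$ for a unit vector $u$, where $h\to\infty$ in
probability as $a_1\to\infty$. Under $E$ the density of $\ip u\sigma$ is
proportional to $(1-z^2)^{(N-3)/2}$. So as $h\to\infty$,
\[
 \log Z_N=Nh-\frac{N-1}2\log h+O_N(1),\qquad
 \sup_{B_N}\HT^{\rm sph}=Nh-\frac N2\log h+O_N(1).
\]
The probability in Theorem \ref{thm:sph} thus tends to $0$, although
$\xi''=\xi'''=0$.
\end{rem}

\begin{rem}[$\kappa$ is not bounded in terms of $K$ and $\beta L/\delta$]
\label{rem:delta}
Let $\beta=0$, $K=1$, and let $E$ be uniform on an orthonormal basis
$u_1,\dots,u_N$. Take an integer $1\le n\le N$ and $\delta=\sqrt n/(3N)$. If
$\sum_j\ip m{u_j}<\frac12$, then $\lambda=-N^{-1/2}\sum_ju_j$ shows that
$I_{E,\delta}(m)=-\infty$. Otherwise let $\lambda$ be $n^{-1/2}$ times the sum
of the $n$ vectors $u_j$ with the largest $\ip m{u_j}$. The remaining $u_j$
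satisfy $\ip\lambda{u_j-m}\le-\sqrt n/(2N)<-\delta$, so
$I_{E,\delta}(m)\le\log(n/N)$. Since $\log Z_N=0$ and $\delta N=\sqrt n/3$,
the event in \eqref{eq:gen} is empty for large $N$, even with the supremum
taken over $B_N$. This forces $\kappa\ge e^{\sqrt n/6}$, and $n$ is arbitrary.
\end{rem}

\end{document}
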